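\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sgn}{Sgn}
\def\R{\mathbb R}\def\Om{\Omega}\def\pa{\partial}\def\na{\nabla}
\def\bD{\mathbb D}\def\bS{\mathbb S}\def\bV{\mathbb V}\def\bU{\mathbb U}
\def\bH{\mathbb H}\def\bG{\mathbb G}\def\bF{\mathbb F}
\def\cT{\mathcal T}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\cJ{\mathcal J}\def\cP{\mathcal P}
\def\pf{p_{\mathrm f}}\def\vp{\varphi}\def\vt{\vartheta}\def\eps{\varepsilon}
\def\wto{\rightharpoonup}\def\Cc{C^\infty_{c,\diver}}
\def\la{\langle}\def\ra{\rangle}

\title{Pore pressure-activated granular flows\\ with an arbitrary power-law exponent}
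\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider three-dimensional flows of a water-saturated granular material whose yield stress depends on the pore pressure and which, once activated, responds as a power-law fluid with exponent $q$. Weak solutions were known to exist for $q>6/5$. We construct them for every $q>1$, in any bounded Lipschitz container with stick-slip walls and for every initial velocity of finite energy. They attain the initial data strongly and satisfy the energy inequality up to an arbitrarily prescribed tolerance. For the Herschel--Bulkley response with bounded initial pore pressure we obtain the exact, strong energy inequality whenever $q\ne 6/5$. In particular, the classical power-law model with $1<q<6/5$ has a global Leray--Hopf solution for every finite-energy initial velocity.
\end{abstract}

\section{Introduction}
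This paper concerns the existence theory for a model of water-saturated granular materials that was derived in \cite{ALMS} and generalized in \cite{ABLMS}. Let $T>0$, let $\Om\subset\R^3$ be a bounded Lipschitz domain, and put $Q:=(0,T)\times\Om$ and $\Sigma:=(0,T)\times\pa\Om$. The velocity $v$ of the solid matrix, the total pressure $p$ and the pore pressure $\pf$ solve
\begin{equation}\label{system}
\begin{aligned}
\diver v=0,\qquad \pa_tv+\diver(v\otimes v)&=\diver\bS-\na p+b,\\
\pa_t\pf+v\cdot\na\pf&=\Delta\pf-\diver b+v\cdot\na p_s
\end{aligned}
\end{equation}
in $Q$, with $v(0)=v_0$ and $\pf(0)=p_0$. The force $b$ and the lithostatic pressure $p_s$ are given. As in \cite{ABLMS}, the densities, the viscosity and the permeability are normalized, and the given source $\pa_tp_s$ is left out. Let $\bD v$ be the symmetric gradient and let $\Sgn a:=\{\xi:|\xi|\le1,\ \xi\cdot a=|a|\}$. The stress is determined by
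\begin{equation}\label{bulk}
\bS=\tau\xi+\bV(\bD v),\qquad \xi\in\Sgn\bD v,\qquad
\bV(\bD):=|\bD|^{q-2}(|\bD|-\delta_*)^+\frac{\bD}{|\bD|},
\end{equation}
with the yield stress $\tau=q_*(p_s-\pf)^+$. The wall is impermeable for both constituents, and the friction $s=-(\bS n)_{\rm tan}$ obeys the stick-slip law
\begin{equation}\label{wall}
s=s_*\zeta+\gamma_*(|v|-\beta_*)^+\frac v{|v|},\qquad\zeta\in\Sgn v\quad\text{on }\Sigma .
\end{equation}
The constants $q_*,\delta_*,s_*,\gamma_*,\beta_*$ are non-negative. For $\delta_*=0$ the material is a Herschel--Bulkley fluid with variable yield stress. For $\delta_*=q_*=0$ it is the classical power-law fluid.

Weak solutions for $q=2$ were obtained in \cite{ALMS} when $\delta_*=0$, and by Abbatiello, Bul\'{\i}\v{c}ek, Los, M\'alek and Sou\v{c}ek \cite[Theorem 2.1]{ABLMS} for $\delta_*\ge0$ and rougher data. The extension to $q>6/5$ is stated without proof in \cite[Theorem 2.2]{ABLMS}. The same bound appears in the theory of fluids without pore pressure \cite{DRW,BDS,BGMS,BMR}. It is the condition for $W^{1,q}$ to be compactly embedded in $L^2$, and without it the kinetic energy of approximate solutions may concentrate.

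Two kinds of results are available below this threshold, both without pore pressure. The dissipative solutions of \cite{AF} exist for all data, but their momentum equation contains an additional measure. Burczak, Modena and Sz\'ekelyhidi \cite{BMS} used convex integration for power-law fluids on the torus with $q<6/5$. They obtained Leray--Hopf solutions for initial data produced by the construction. For arbitrary data they obtained solutions that satisfy no energy inequality and attain the datum only weakly in $L^2$. To our knowledge, the existence of Leray--Hopf solutions for arbitrary data has been open for every $q<6/5$, even for the power-law model.

We prove that \eqref{system}--\eqref{wall} has a weak solution for every $q>1$, the critical value $6/5$ included (Theorem \ref{thm1}). We also prove that Leray--Hopf solutions exist for $q<6/5$ if $\delta_*q_*=0$ and $p_0$ is bounded (Theorem \ref{thm2}). The second result rests on an alternative. If the approximate velocities converge strongly, we identify the stress by a parabolic div--curl lemma that needs convergence of the convective term only in $L^1$. If they do not, we use the concentrated energy to construct a subsolution whose energy is strictly below the admissible level. Convex integration then turns it into a solution.

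Several ideas come from earlier work. Demmel and Wiedemann \cite{DW} recently constructed admissible weak solutions of the Euler equations on the torus for all $L^2$ data. They open an energy gap by taking a convex combination of a deficient subsolution and a restarted one. Section \ref{sec6} follows the same principle. Here, however, convex combinations violate \eqref{bulk}, so the second component has to solve a monotone problem coupled to the first. Moreover, the mollification in \cite{DW} breaks down at a wall, as noted there. We replace it by a dual description of the Reynolds stress, related to that of energy-variational solutions (see \cite{ELW}). The general scheme of convex integration is that of \cite{DS}. Our building block is a single travelling wave packet with a temporal corrector of the type introduced in \cite{BV,BCV}. A single moving structure was used to reach and pass the critical Sobolev exponent by Bru\`e, Colombo and Kumar \cite{BCK}, and in three dimensions by Nguyen and Wang \cite{NW}. For Navier--Stokes solutions with arbitrary data and continuous energy, outside the Leray--Hopf class, see \cite{CZZ}.

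\section{Preliminaries and main results}
We write $\|\cdot\|_r$ and $\|\cdot\|_{1,r}$ for the norms of $L^r(\Om)$ and $W^{1,r}(\Om)$, and $(\cdot,\cdot)$ for the scalar product of $L^2$. Let $H$ be the closure of $\Cc(\Om)$ in $L^2(\Om)^3$. Its elements are the solenoidal fields with $v\cdot n=0$. Set
\[
X:=\{v\in H\cap W^{1,q}:\gamma_*v\in L^2(\pa\Om)\},\qquad
\cT:=\{\vp\in H\cap W^{1,2}:\bD\vp\in L^\infty\}.
\]
The space $\cT$ of test functions has the norm $\max\{\|\bD\vp\|_\infty,\|\vp\|_2\}$. By Korn's inequality it is embedded in $W^{1,r}$ for all $r<\infty$. Let $Y\subset\cT^*$ consist of the functionals $\vp\mapsto\int_\Om\bF:\bD\vp+(g,\vp)$ with $\bF\in L^1$ and $g\in L^2$. Since $\cT$ is a weakly-$*$ closed subspace of $L^\infty\times L^2$, the space $Y$ is a separable Banach space and $Y^*=\cT$. It contains all functionals that are continuous in the $W^{1,2}$-norm, and $H$ is compactly embedded in it.

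Throughout we assume that $v_0\in H$, $p_0\in L^2(\Om)$ and
\begin{equation}\label{data}
\begin{aligned}
&b\in L^2(Q)^3,\quad p_s\in L^{\frac{10q}{5q-6}}(Q)&&\text{if }q>6/5,\\
&b\in L^\infty(Q)^3,\quad p_s\in W^{1,\infty}(Q)&&\text{if }q\le6/5.
\end{aligned}
\end{equation}
Then $p_sv\in L^2(Q)$ for every $v\in L^\infty(0,T;H)\cap L^q(0,T;W^{1,q})$, because this space is embedded in $L^{5q/3}(Q)$. The pore pressure is determined by the velocity through the following lemma, which is proved in the Appendix.

\begin{lem}\label{pore}
Let $v\in L^\infty(0,T;H)$ and $p_sv\in L^2(Q)$. There is a unique $\pf=\cP(v)$ in $C([0,T];L^2)\cap L^2(0,T;W^{1,2})$ with $\pf(0)=p_0$ and
\begin{equation}\label{poreweak}
\frac d{dt}(\pf,\phi)+(\na\pf-\pf v,\na\phi)=(b-p_sv,\na\phi)\quad\text{for all }\phi\in W^{1,\infty}(\Om).
\end{equation}
\begin{enumerate}
\item[(a)] Let $v^n\wto v$ weakly-$*$ in $L^\infty(0,T;H)$. If $p_sv^n\to p_sv$ in $L^2(Q)$, or if $p_s$ is Lipschitz, then $\cP(v^n)\to\cP(v)$ in $C([0,T];L^2)$.
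\item[(b)] Let $q\le6/5$, and let $t_1>0$, or $t_1=0$ and $p_0\in L^\infty$. There is $C$, independent of $v$, such that $|\cP(v)|\le C$ on $(t_1,T)\times\Om$. If $v'=v$ on $(0,t_1)$, then $\|\cP(v')(t)-\cP(v)(t)\|_2^2\le C\int_0^t\|v'-v\|_2^2$.
\end{enumerate}
\end{lem}

We put $\tau[v]:=q_*(p_s-\cP(v))^+$. A \emph{state} is a triple $z=(v,\xi,\zeta)$ with $v\in X$, with a symmetric $\xi\in\Sgn\bD v$ a.e.\ in $\Om$, and with $\zeta\in\Sgn v$ a.e.\ on $\pa\Om$. A state and a yield stress determine $\bS$ and $s$ by \eqref{bulk} and \eqref{wall}. We then define
\[
\la A,\vp\ra:=\int_\Om\bS:\bD\vp+\int_{\pa\Om}s\cdot\vp,\qquad
\cD:=\la A,v\ra,\qquad \la B(v),\vp\ra:=-\int_\Om v\otimes v:\bD\vp .
\]
A \emph{flow} is a measurable family of states $z(t)$, $0<t<T$, taken with the yield stress $\tau[v]$, such that
\[
v\in C_w([0,T];H)\cap L^q(0,T;W^{1,q})\cap W^{1,1}(0,T;Y),\qquad v(0)=v_0,\qquad\cD\in L^1(0,T).
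\]
Its \emph{residual} and its \emph{energy} are
\[
\cR:=\pa_tv+B(v)+A-b\in L^1(0,T;Y),\qquad
\cE(t):=\frac12\|v(t)\|_2^2+\int_0^t\big(\cD-(b,v)\big).
\]
A \emph{weak solution} is a flow with $\cR=0$. Thus \eqref{bulk} and \eqref{wall} hold almost everywhere, \eqref{poreweak} holds, and
\[
(v(t)-v_0,\vp)+\int_0^t\!\!\int_\Om(\bS-v\otimes v):\bD\vp+\int_0^t\!\!\int_{\pa\Om}s\cdot\vp=\int_0^t(b,\vp)
\quad\text{for all }t\text{ and }\vp\in\cT.
\]
As in \cite[Theorem 2.2]{ABLMS}, the total pressure is eliminated by the choice of test functions.

The first theorem covers the whole range of exponents.

\begin{thm}\label{thm1}
Let $1<q<\infty$ and assume \eqref{data}. Let $\omega$ be continuous and non-decreasing on $[0,T]$, with $\omega(0)=0$ and $\omega>0$ on $(0,T]$. Then there is a weak solution such that
\begin{equation}\label{tolerance}
\cE(t)\le\tfrac12\|v_0\|_2^2+\omega(t)\quad\text{for all }t\in[0,T].
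\end{equation}
In particular, $\|v(t)-v_0\|_2+\|\pf(t)-p_0\|_2\to0$ as $t\to0+$. If $q<6/5$, the solution can be chosen with equality in \eqref{tolerance} for a.e.\ $t$.
\end{thm}

The second theorem removes the tolerance $\omega$.

\begin{thm}\label{thm2}
Assume \eqref{data}. Suppose that either $q>6/5$, or
\[
1<q<6/5,\qquad\delta_*q_*=0,\qquad p_0\in L^\infty(\Om).
\]
Then there is a Leray--Hopf solution, that is, a weak solution with
\begin{equation}\label{SEI}
\cE(t)\le\cE(t')\quad\text{for }t'=0\text{ and a.e.\ }t'\in(0,T),\text{ and all }t\in[t',T].
\end{equation}
\end{thm}

The choice $q_*=\delta_*=0$ gives the result for power-law fluids stated in the abstract. Both theorems also hold for the no-slip condition: require zero traces of all velocities and test functions, and delete the boundary integrals in the proofs.

For $q>6/5$ the theorems are essentially \cite[Theorem 2.2]{ABLMS}, and what we add there is a proof. We do not know whether \eqref{SEI} can be achieved for $q=6/5$, or for $q<6/5$ without the additional assumptions of Theorem \ref{thm2}. In those cases we prove only \eqref{tolerance}.

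\section{Attainment of the constitutive equations}
The next lemma takes the place of the Lipschitz truncation of \cite{DRW,BDS}, from which it borrows the scaling $\alpha=\lambda^{q-2}$. For us it is essential that $\bG^n$ need only converge in $L^1$.

\begin{lem}\label{divcurl}
Let $\sigma>1$. Let $u^n$ be solenoidal, with $u^n\to0$ in $L^1(Q)$ and $\bU^n:=\na u^n\wto0$ in $L^q(Q)$. Suppose that
\begin{equation}\label{lin}
\pa_tu^n=\diver(\bH^n+\bG^n)+f^n-\na p^n\quad\text{in the sense of distributions in }Q,
\end{equation}
where $\bH^n\wto0$ and $f^n\wto0$ in $L^\sigma(Q)$, and $\bG^n\to0$ in $L^1(Q)$. If $|\bU^n|^q+|\bH^n|^{q'}$ is uniformly integrable on a measurable set $E\Subset Q$, then
\[
\limsup_{n\to\infty}\int_E\bH^n:\bU^n\le0.
\]
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{A singular integral.} For $\alpha>0$ let $K\bF:=\na y$, where $y$ is the solenoidal solution of $\pa_ty-\alpha\Delta y+\na\pi=-\alpha\diver\bF$ in $\R\times\R^3$ given by the Oseen tensor $\Gamma$. The energy inequality gives $\|K\bF\|_2^2\le(K\bF,\bF)$. Hence $W:=2K-\mathrm{Id}$ is a contraction in $L^2(\R^4)$.

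For $\alpha=1$ and $t>0$ one has $|\pa_t^j\na^k\Gamma|\le C(|x|^2+t)^{-(3+k)/2-j}$, see \cite{Sol}. Therefore the kernel $\na^2\Gamma$ satisfies H\"ormander's condition for the parabolic metric. (For a shift of size $h$, its jump at $t=0$ contributes at most $Ch^2\int_{|x|>h}|x|^{-5}\le C$.) By the Calder\'on--Zygmund theorem \cite[Chapter I]{Stein}, $K$ is of weak type $(1,1)$ and bounded in $L^r(\R^4)$ for $1<r<\infty$. Rescaling time shows that its norms do not depend on $\alpha$.

\textbf{Step 2.} \emph{Localization.} Fix $1<r<\min\{\sigma,q,q'\}$ and put $\bF^n:=\bU^n-\bH^n/\alpha$. We claim that
\begin{equation}\label{local}
e^n:=1_E\bU^n-K(1_E\bF^n)\to0\quad\text{in }L^r(\R^4).
\end{equation}
We use repeatedly that convolution with a locally integrable kernel maps weakly null sequences in $L^r$, supported in a fixed compact set, to null sequences in $L^1_{loc}$.

Let $\chi\in C_c^\infty(Q)$ equal one near $\overline E$. Let $y^n$ solve the above Stokes system with the right-hand side $\diver(\chi\bG^n-\alpha\chi\bF^n)+\chi f^n$. Since $\Gamma,\na\Gamma\in L^1_{loc}$ and $K$ is of weak type, $y^n\to0$ in $L^1_{loc}$ and $\na y^n-K(\chi\bF^n)\to0$ locally in measure. Near $\overline E$ the field $u^n-y^n$ is solenoidal, its curl is caloric, and it tends to zero in $L^1$. Interior estimates give $\na(u^n-y^n)\to0$ in $L^1(E)$. Hence $1_E(\bU^n-K(\chi\bF^n))\to0$ in measure.

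For $\phi\in C_c^\infty$ the commutator $[K,\phi]$ has a locally integrable singularity, so $[K,\phi](\chi\bF^n)\to0$ in $L^1_{loc}$. The same follows for $\phi=1_E$ by approximating $1_E$ in $L^m$ with $m$ large. Thus $e^n\to0$ locally in measure. Moreover, $e^n$ is bounded in $L^{\min\{q,q'\}}$, and $|e^n|\le C(|x|^2+|t|)^{-5/2}$ far from $Q$. This proves \eqref{local}.

\textbf{Step 3.} \emph{Truncation.} Drop the index $n$, and set $\bU$ and $\bH$ equal to zero outside $E$. Let $M:=|\bU|+|\bH|^{1/(q-1)}$, $\lambda>0$ and $\alpha:=\lambda^{q-2}$. Split $\bF^\pm:=\bU\pm\bH/\alpha$ into $\bF_0^\pm:=\bF^\pm1_{\{M\le\lambda\}}$ and the remainder $\bF^\pm_1$. Since $\bF^+-W\bF^-=2e$,
\begin{align*}
\frac4\alpha\int_{\{M\le\lambda\}}\bH:\bU=\|\bF_0^+\|_2^2-\|\bF_0^-\|_2^2
&\le(\bF_0^+-W\bF_0^-,\bF_0^++W\bF_0^-)\\
&\le C\Big(\|e\|_r+\sum_\pm\|\bF_1^\pm\|_r\Big)\sum_\pm\|\bF_0^\pm\|_{r'}.
\end{align*}
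From $|\bF^\pm|\le M+\lambda^{2-q}M^{q-1}$ and the choice of $r$ we get
\[
\|\bF_1^\pm\|_r^r\le C\lambda^{r-q}\int_{\{M>\lambda\}}M^q,\qquad
\|\bF_0^\pm\|_{r'}^{r'}\le C\lambda^{r'-q}\int M^q .
\]
The powers of $\lambda$ cancel. With $o_\lambda:=\sup_n\int_{\{M>\lambda\}}M^q$ we obtain $\limsup_n\int_E\bH:\bU\le Co_\lambda^{1/r}+o_\lambda$, and $o_\lambda\to0$ as $\lambda\to\infty$.
\end{proof}

\begin{prop}\label{closure}
Let $v^n$ be bounded in $L^\infty(0,T;H)\cap L^q(0,T;W^{1,q})$, with $\gamma_*v^n$ bounded in $L^2(\Sigma)$. Let $v^n\to v$ and $0\le\tau^n\to\tau$ in $L^2(Q)$. Let $\bS^n,s^n$ be given by the formulas in \eqref{bulk} and \eqref{wall}, where
\[
|\xi^n|,|\zeta^n|\le1,\qquad\xi^n:\bD v^n\ge|\bD v^n|-\tfrac1n,\qquad\zeta^n\cdot v^n\ge|v^n|-\tfrac1n .
\]
Suppose that $\bS^n\wto\bS$ in $L^{\min\{2,q'\}}(Q)$ and $s^n\wto s$ in $L^2(\Sigma)$. Suppose also that $u^n=v^n-v$ and $\bH^n=\bS^n-\bS$ satisfy \eqref{lin} with $\bG^n,f^n$ as in Lemma \ref{divcurl}. Then $(v,\tau,\bS,s)$ satisfies \eqref{bulk} and \eqref{wall}, and $\int_0^T\chi\cD\le\liminf\int_0^T\chi\cD^n$ for every bounded $\chi=\chi(t)\ge0$.
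\end{prop}

\begin{proof}
Pass to a subsequence. By the biting lemma and Egorov's theorem there are sets $E\Subset Q$, with $|Q\setminus E|$ arbitrarily small, on which $|\na v^n|^q$ is uniformly integrable, $\tau$ is bounded and $\tau^n\to\tau$ uniformly. On $E$ we have $|\bS^n|^{q'}\le C(1+|\bD v^n|^q)$ for large $n$. Lemma \ref{divcurl} gives $\limsup\int_E\bS^n:\bD v^n\le\int_E\bS:\bD v$.

Relation \eqref{bulk} says that $\bS$ is a subgradient at $\bD v$ of the convex function
\[
\Phi(\tau,\bD):=\tau|\bD|+\int_0^{|\bD|}r^{q-2}(r-\delta_*)^+\,dr .
\]
For every symmetric $\bF\in L^q(E)$,
\[
\int_E\Phi(\tau^n,\bF)\ge\int_E\Big(\Phi(\tau^n,\bD v^n)+\bS^n:(\bF-\bD v^n)-\frac{\tau^n}n\Big).
\]
By weak lower semicontinuity this inequality passes to the limit. Hence \eqref{bulk} holds a.e.\ in $E$, and so a.e.\ in $Q$.

Since $\|u\|_{L^1(\pa\Om)}\le\eta\|\na u\|_q+C_\eta\|u\|_2$ for every $\eta>0$, the traces converge in $L^1(\Sigma)$. This gives \eqref{wall}. Finally, up to errors $\tau^n/n$ and $s_*/n$, the dissipation densities are non-negative convex functions of $\bD v^n$ and $v^n$. They depend continuously on $\tau^n$, and the last assertion follows.
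\end{proof}

\section{Approximations}
Let $\{\varrho_i\}$ be an orthonormal basis of the rigid motions that belong to $H$. There are none unless $\Om$ is rotationally symmetric. For $f\in Y$ put $\Pi f:=\sum_i\la f,\varrho_i\ra\varrho_i$, and let $Y_0:=\ker\Pi$.

We regularize the problem by a damping force that is small \emph{uniformly in time}. We need two versions of the regularized problem. Version (II) is used only in Section \ref{sec6}.
\begin{enumerate}
\item[(I)] $\theta=1$, $\bar v=0$, $\bar A=0$, $g=b$ and $\hat\tau(t,x,\pi)=q_*(p_s(t,x)-\pi)^+$.
\item[(II)] $q<6/5$, $p_0\in L^\infty$, $g\in L^2(Q)$, and $\theta:[0,T]\to[\frac12,1]$ is Lipschitz and non-decreasing. Further, $\bar v\in L^\infty(0,T;H)\cap L^q(0,T;W^{1,q})$ with $\gamma_*\bar v\in L^2(\Sigma)$. The functional $\bar A$ is formed like $A$ from some $\bar\bS\in L^{q'}(Q)$ and $\bar s\in L^\infty(\Sigma)+\gamma_*L^2(\Sigma)$. Finally, $\hat\tau(t,x,\pi)\ge0$ is a Carath\'eodory function, bounded for bounded $\pi$.
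\end{enumerate}

\begin{prop}\label{approx}
Assume {\rm(I)} or {\rm(II)}. Let $\eps\ge0$ be continuous and non-decreasing on $[0,T]$, and positive on $(0,T]$ if $q\le6/5$. Then there are $u\in C_w([0,T];H)\cap L^q(0,T;W^{1,q})$ with $u(0)=v_0$, and a measurable family of states with velocity $\tilde v=\bar v+\theta u$, such that
\begin{equation}\label{ueq}
\pa_t(\theta u)+\theta B(u)+\hat A-\bar A=g+f\ \text{ in }L^1(0,T;Y),\qquad\Pi f=0,\quad\|f(t)\|_{3/2}\le C\eps(t).
\end{equation}
Here $C=C(\Om)$, and $\hat A$ is formed from these states and the yield stress $\hat\tau(\cdot,\cP(\tilde v))$. Moreover, $\la\hat A,\tilde v\ra\in L^1(0,T)$, and the function
\begin{equation}\label{uenergy}
t\mapsto\frac{\theta(t)}2\|u(t)\|_2^2+\int_0^t\Big(\frac{\theta'}2\|u\|_2^2+\la\hat A-\bar A,u\ra-(g,u)\Big)
\end{equation}
has the monotonicity property \eqref{SEI}.
\end{prop}

The proof is in the Appendix. In case (I) the proposition gives a flow that satisfies \eqref{SEI} and has residual $f$. For $q>6/5$ we may take $\eps=0$, which proves both theorems in that range. From now on $q\le6/5$.

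\section{Proof of Theorem \ref{thm1}}\label{sec5}
We measure a residual $f\in Y$ by the kinetic energy needed to cancel it:
\[
N(f):=\sup\{\la f,\vp\ra:\vp\in\cT,\ \bD\vp\le\tfrac12\mathbb I\text{ a.e.}\}.
\]
The functional $N$ is sublinear and is infinite outside $Y_0$. Since $\bD\vp$ is traceless, the constraint implies $\bD\vp\ge-\mathbb I$. Korn's inequality modulo rigid motions therefore gives
\begin{equation}\label{Nequiv}
\tfrac12\|f\|_Y\le N(f)\le C_0\|f\|_Y\quad\text{for }f\in Y_0.
\end{equation}
Moreover,
\begin{equation}\label{Npos}
N(f)\le\frac12\int_\Om\operatorname{tr}\bF\quad\text{if }\la f,\vp\ra=\int_\Om\bF:\bD\vp\text{ with }\bF\text{ positive semidefinite.}
\end{equation}

The relation \eqref{bulk} is discontinuous at $\bD v=0$, so all our perturbations will have supports of small measure. Let $w$ be solenoidal, compactly supported in $\Om$, smooth in $x$, Lipschitz in $t$, and zero for $t\le t_1$, where $t_1>0$. We add $w$ to a flow by keeping $\zeta$ and replacing $\xi$ by $\bD(v+w)/|\bD(v+w)|$ wherever this is defined. Then $\xi$ changes only on $\supp w$. The map $\bV$ is H\"older continuous with exponent $q-1$, and $\tau$ is bounded for $t>t_1$. Hence the new residual is $\cR+\pa_tw+B(w)+F$, where $F\in Y_0$ and, at a.e.\ time,
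\begin{equation}\label{adding}
\|F\|_Y\le C\big(\||v||w|\|_1+|\supp w(t)|+\|\na w\|_1^{q-1}+\|\tau[v+w]-\tau[v]\|_1\big).
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{Travelling wave packets.}

\begin{lem}\label{packet}
For each $\vt\in(0,1)$ there is $C_\vt$ with the following property. Let $f\in Y_0$, $r\ge N(f)$, $\eta>0$, and let $I$ be a bounded open interval. Then there are solenoidal $w_n\in C_c^\infty(I\times\Om)^3$ and $g_n\wto0$ weakly-$*$ in $L^\infty(I;H)$ such that $\Pi w_n=\Pi g_n=0$ and, for large $n$ and all $t\in I$,
\begin{gather}
\|f+\pa_tw_n+B(w_n)+g_n\|_Y\le\vt r,\label{p1}\\
\tfrac12\|w_n\|_2^2\le(1+\vt)r,\qquad\frac1{|I|}\int_I\tfrac12\|w_n\|_2^2\ge(1-\vt)r,\label{p2}\\
|\supp w_n(t)|\le\eta,\qquad\|\na w_n\|_{6/5}^{6/5}\le C_\vt r^{3/5}.\label{p3}
\end{gather}
Moreover, $\sup_I\|w_n\|_{1,\sigma}\to0$ for $1\le\sigma<6/5$.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. By the scaling $w\mapsto aw(at,x)$ we may assume $r=\frac12$. It suffices to prove the estimates with a fixed multiple of $\vt$ in place of $\vt$.

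Fix a radial $\psi\in C_c^\infty(B_1)$ with $\int\psi^2=1$, and put $\kappa_\rho:=\rho^{-3}\psi^2(\cdot/\rho)$. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$ and $\chi^2\le1+\vt$. Choose $c\in(0,1)$ with $c\,|(\chi^2)'|\le\vt$.

\emph{Decomposition of $f$.} Consider triples $a=(x,e,d)$ with $|e|=1$, $\overline{B(x,2d)}\subset\Om$ and $|B(x,2d)|\le\eta$. Put $\rho=cd$. For $0\le h\le1$ define $m_a(h)\in H$ by
\[
\la m_a(h),\vp\ra:=\chi(h)^2\int\kappa_\rho(y-x-hde)\;e\cdot\bD\vp(y)e\,dy,\qquad\bar m_a:=\int_0^1m_a(h)\,dh .
\]
For $\vp\in\cT$ let $\Lambda(\vp)\ge0$ be the essential supremum of the largest eigenvalue of $\bD\vp$. Lebesgue's differentiation theorem gives $\sup_a\la\bar m_a,\vp\ra=\Lambda(\vp)$, while $N(f)\le\frac12$ gives $\la f,\vp\ra\le\Lambda(\vp)$. Since $Y^*=\cT$, the Hahn--Banach theorem shows that $f$ lies in the closed convex hull of the $\bar m_a$. Choose a finite convex combination $\bar m=\sum\alpha_i\bar m_{a_i}$, with $\alpha_i>0$, such that $\|f-\bar m\|_Y\le\vt$.

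Divide $I$ into $n$ equal periods, and divide each period into intervals of lengths $\alpha_i|I|/n$. On an interval of the $i$-th kind, let $h=h(t)$ increase affinely from $0$ to $1$, and set $g_n:=m_{a_i}(h)-\bar m$. Then $g_n$ is bounded in $H$ and has mean zero over each period. So $g_n\wto0$, and clearly $\Pi g_n=0$.

\emph{Definition of $w_n$.} On such an interval write $a_i=(x,e,d)$ and use coordinates with $e=e_3$. The point $x+hde$ moves with the speed $\mu=nd/(\alpha_i|I|)$. For a large $\lambda$, to be chosen depending only on $\vt$, define $\ell$ by $\mu=\lambda^{1/2}\ell^{-3/2}$. Then $\ell\to0$ as $n\to\infty$, and we assume $\ell<\rho$. Put
\begin{align*}
W&:=\sqrt2\,\lambda^{-1}\curl\big(\psi\sin(\lambda y_1)e_2\big)=\sqrt2\,\psi\cos(\lambda y_1)e+O(\lambda^{-1}),\qquad W_\ell:=\ell^{-3/2}W(\cdot/\ell),\\
Z&:=(\kappa_\ell-\kappa_\rho)e-\na\pa_e\Delta^{-1}(\kappa_\ell-\kappa_\rho),\\
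w_n&:=\big(\chi(h)W_\ell+\mu^{-1}\chi(h)^2Z\big)(\cdot-x-hde).
\end{align*}
By Newton's theorem, $\Delta^{-1}(\kappa_\ell-\kappa_\rho)$ is supported in $B_\rho$. Hence $w_n$ is smooth, solenoidal and supported in $B(x,2d)$. Since $\psi$ is radial, $W$, $\pa_eW$ and $Z$ are orthogonal to all rigid motions. The Calder\'on--Zygmund inequality gives
\[
\mu^{-1}\|Z\|_2\le C\lambda^{-1/2},\qquad\|\na w_n\|_\sigma\le C(\lambda,\sigma)\,\ell^{3/\sigma-5/2}\quad(1<\sigma\le6/5).
\]
Also $\|W\|_2=1+O(\lambda^{-1})$. For large $\lambda$ this proves everything except \eqref{p1}.

\emph{The equation.} Let $\vp\in\cT$ with $|\bD\vp|\le1$, and move the origin to $x+hde$. Let $R\in\{\ell,\rho\}$. By Korn's inequality there is a rigid motion $\varrho$ such that $\vp_R(y):=R^{-1}(\vp-\varrho)(Ry)$ is bounded in $W^{1,4}(B_1)\subset L^\infty(B_1)$ by an absolute constant. Therefore
\[
(W_\ell,\vp)=O(\ell^{5/2}),\qquad(\pa_eW_\ell,\vp)=O(\ell^{3/2}\lambda^{-1}),\qquad(Z,\vp)=((\kappa_\ell-\kappa_\rho)e,\vp)=O(\rho).
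\]
In the second estimate we moved the curl onto $\vp_\ell$. Since $h'=\mu/d$, it follows that
\[
(\pa_tw_n,\vp)=\chi^2\int(\kappa_\ell-\kappa_\rho)\,e\cdot\bD\vp\,e+O(\vt+\lambda^{-1/2})+o(1)\quad\text{as }n\to\infty .
\]
Next, $W\otimes W=\psi^2(1+\cos2\lambda y_1)\,e\otimes e+O(\lambda^{-1})$. Integrating by parts first in $y_3$ and then in $y_1$ gives $\int\psi^2\cos(2\lambda y_1)\,\pa_3(\vp_\ell)_3=O(\lambda^{-1})$. Hence
\[
\la B(w_n),\vp\ra=-\chi^2\int\kappa_\ell\;e\cdot\bD\vp\,e+O(\lambda^{-1/2}).
\]
Adding the two formulas, we get $\|\pa_tw_n+B(w_n)+m_{a_i}(h)\|_Y\le C\vt$ for $\lambda\ge\vt^{-2}$ and large $n$. This is \eqref{p1}.
\end{proof}

\noindent\textbf{Step 2.} \emph{Removal of errors that oscillate in time.}

\begin{lem}\label{corr}
Let $t_1,\eta>0$. Let $z_n$ be flows whose velocities are bounded in $L^\infty(0,T;H)\cap L^q(0,T;W^{1,q})$. Suppose that on $(t_1,T)$ their residuals are $f_n+g_n+k_n$, where $f_n(t)\in Y_0$, $g_n\wto0$ weakly-$*$ in $L^\infty(t_1,T;H)$, and $k_n\to0$ in $L^\infty(t_1,T;Y)$. Then there are fields $u_n\to0$ in $C([0,T];C^1(\overline\Om))$, vanishing for $t\le t_1$ and supported in a fixed compact subset of $\Om$ of measure at most $\eta$, with the following property. For large $n$, the residual $\cR_n'$ obtained by adding $u_n$ to $z_n$ satisfies $\cR'_n\in Y_0$ and $\|\cR_n'-f_n\|_Y\le\eta$ a.e.\ in $(t_1,T)$.
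\end{lem}

\begin{proof}
Let $O\subset\Om$ be an open set of small measure containing all points of $\Om$ with at least two rational coordinates. We claim that $\Cc(O)$ is dense in $Y$. Suppose that $\vp\in\cT$ annihilates $\Cc(O)$. Testing with mollified line currents, we see that $\vp$ has zero circulation along every closed polygon in $\Om$ with rational vertices and edges parallel to the axes. By continuity the vertices may be arbitrary. So $\vp$ is a gradient, and $\vp\in H$ forces $\vp=0$. This proves the claim.

Extend $\{\varrho_i\}$ to an orthonormal basis $\{\vp_i\}\subset\cT$ of $H$. By the claim, and since $\Pi$ has finite rank, we can choose $\psi_i\in\Cc(O)$ arbitrarily close to $\vp_i$ in $Y$ with $\Pi\psi_i=\Pi\vp_i$. Set $Lf:=\sum_{i\le m}\la f,\vp_i\ra\psi_i$. For large $m$ we have $\Pi L=\Pi$. Since $H\subset Y$ is compact, we can also arrange that $\|g_n-Lg_n\|_Y\le\eta/2$ for all $n$.

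Put $u_n(t):=-\int_{t_1}^tL(g_n+k_n)$ for $t>t_1$. Then $u_n\to0$ uniformly in a finite-dimensional subspace of $\Cc(O)$. By \eqref{adding} and Lemma \ref{pore}(b), $\cR_n'$ differs from $f_n+(\mathrm{Id}-L)(g_n+k_n)$ by an element of $Y_0$ of norm at most $C|O|+o(1)$. The constant $C$ does not depend on $O$, so the lemma follows.
\end{proof}

By Lemma \ref{pore}(b), adding $u_n$ changes $\bS:\bD v$ by $o(1)$ in $L^1(Q)$, and it changes $\cE$ by $o(1)$ uniformly in time.

\medskip\noindent\textbf{Step 3.} \emph{Improvement of a subsolution.} For a flow write $N(t):=N(\cR(t))$ and
\[
\cJ(t):=\begin{cases}\cE(t)+N(t)&\text{if }q<6/5,\\[2pt]
\cE(t)+2N(t)+2C_1\int_0^tN^{3/5}&\text{if }q=6/5.\end{cases}
\]
The constant $C_1=C_1(\Om)$ is fixed in the next proof. The last term pays for the viscous dissipation of the packets, which is not negligible at the critical exponent. We define the distance of two flows by
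\[
\operatorname{dist}(z,z'):=\|v-v'\|_{L^1(0,T;W^{1,1})}+\|\xi-\xi'\|_{L^1(Q)}+\|\zeta-\zeta'\|_{L^1(\Sigma)}.
\]
If $q<6/5$, we add to it the $L^1$-distances of the dissipation densities $\bS:\bD v$ in $Q$ and $s\cdot v$ on $\Sigma$.

\begin{lem}\label{step}
Let $t_1,\eta>0$ and $e\in C([0,T])$. Let $z$ be a flow with $\cJ\le e$ a.e.\ in $(t_1,T)$. Then there is a flow $z'$, equal to $z$ on $(0,t_1)$, such that
\[
\operatorname{dist}(z,z')\le\eta,\qquad\cJ'\le e+\eta\ \text{ a.e.\ in }(t_1,T),\qquad\int_{t_1}^TN'\le\frac12\int_{t_1}^TN+\eta .
\]
If $q<6/5$, then in addition $\int_{t_1}^T|e-\cE'|\le\eta$.
\end{lem}

\begin{proof}
It suffices to obtain errors that tend to zero with $\eta$. Note that on $(t_1,T)$ the function $N$ is essentially bounded, so $\cR\in Y_0$ there.

\emph{Freezing in time.} The residual is only measurable in time, and we first make it almost piecewise constant. Regard states as elements of $X\times L^1(\Om)\times L^1(\pa\Om)$. For $I=[a,a']$ let $v_I$ be the affine interpolant of $v(a)$ and $v(a')$. Put $\xi_I:=\bD v_I/|\bD v_I|$ where $\bD v_I\neq0$, and $\xi_I:=\xi(a)$ elsewhere. Then
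\[
|\xi_I-\xi(a)|\le2|\xi(a')-\xi(a)|.
\]
Indeed, suppose $\bD v_I\ne0$. If $\bD v(a)=0$, then $\xi_I=\xi(a')$. Otherwise $|\xi(a)|=1$, and $\xi_I$ is the normalization of a point on the segment from $\xi(a)$ to $\xi(a')$. Define $\zeta_I$ in the same way. The states $z_I(t)$ are thus uniformly close to $z(a)$ whenever $z(a')$ is close to $z(a)$.

Almost every $a\in(t_1,T)$ satisfies $\cJ(a)\le e(a)$, is a point of differentiability of $v:[0,T]\to Y$, and is a Lebesgue point in the sense that the mean over $[a,a']$ of
\begin{equation}\label{osc}
\|z-z(a)\|+\|\na(v-v(a))\|_q^q+\gamma_*\|v-v(a)\|^2_{L^2(\pa\Om)}+\|b-b(a)\|_2+|N-N(a)|
\end{equation}
tends to zero as $a'\downarrow a$. Furthermore, $B+A$ depends continuously on the state and on the bounded function $\tau\in L^2$, and $\tau[v]\in C([0,T];L^2)$. Hence, for each $n$, every such $a$ is the left endpoint of arbitrarily short intervals $I$ on which the mean of \eqref{osc} is at most $1/n$ and
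\[
\|z_I-z(a)\|+\|\pa_tv_I+B(v_I)+A_I-b(a)-\cR(a)\|_Y\le1/n .
\]
Here $A_I$ is formed from $z_I$ and $\tau[v]$. By Vitali's covering theorem, finitely many disjoint intervals $I_j=[a_j,a_j']\subset(t_1,T)$ of this kind, each shorter than $1/n$, cover $(t_1,T)$ up to measure $1/n$. Put $\iota(t):=a_j$ on $I_j$ and $\iota(t):=t$ elsewhere.

Replacing $z$ by $z_{I_j}$ on each $I_j$ gives flows $z_n$. By Lemma \ref{pore}, $\tau[v_n]\to\tau[v]$ in $C([0,T];L^2)$. Consequently $\operatorname{dist}(z_n,z)\to0$, the dissipation densities converge in $L^1$, and
\[
\cR_n=\cR\circ\iota+(b\circ\iota-b)+k_n,\qquad k_n\to0\ \text{ in }L^\infty(t_1,T;Y).
\]
The middle term, projected onto $H$, is bounded and tends to zero in $L^1(t_1,T;H)$. Apply Lemma \ref{corr} and fix a large $n$. We obtain a flow $\tilde z$, whose velocity is continuous in $H$ on each $I_j$, such that a.e.\ in $(t_1,T)$ we have $\tilde\cR\in Y_0$ and
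\begin{equation}\label{frozen}
\begin{gathered}
\|\tilde\cR-\cR\circ\iota\|_Y+|\tilde\cE-\cE\circ\iota|+|e-e\circ\iota|+|t-\iota(t)|\le\eta,\\
\operatorname{dist}(z,\tilde z)+\Big|(t_1,T)\setminus\bigcup I_j\Big|+\int_{t_1}^T|N\circ\iota-N|\le\eta .
\end{gathered}
\end{equation}

\emph{Adding the packets.} If $q<6/5$, put $r_j:=e(a_j)-\cE(a_j)\ge N(a_j)$ and $\vt:=\eta$. If $q=6/5$, put $r_j:=N(a_j)$ and $\vt:=\min\{\frac12,\frac1{4C_0}\}$. Let $r(t):=r_j$ on $I_j$ and $r(t):=0$ elsewhere. This function is bounded independently of $\eta$. Apply Lemma \ref{packet} to $\cR(a_j)$ and $r_j$ on the interior of each $I_j$, and add the resulting fields $w_n$ to $\tilde z$.

The fields $w_n$ are bounded in $L^2$ and tend to zero in $W^{1,1}$, uniformly in time. The set $\tilde v(\bigcup I_j)$ is compact in $L^2$. Hence $\sup_t\||\tilde v||w_n|\|_1\to0$. By Lemma \ref{pore}(a), the right-hand side of \eqref{adding} is therefore at most $C\eta+o(1)$.

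The plastic dissipation $\tau|\bD v|$ changes by $o(1)$ in $L^1(Q)$. The viscous dissipation changes pointwise by at most $C_q(|\bD\tilde v|^{q-1}|\bD w_n|+|\bD w_n|^q)$. The first term is $o(1)$ in $L^1(Q)$, because $|\bD w_n|\wto0$ in $L^q(Q)$. So is the second if $q<6/5$. If $q=6/5$, its integral over $\Om$ is at most $C_1r^{3/5}$, where we define $C_1:=C_qC_\vt$. In the formulas below, read $C_1=0$ if $q<6/5$.

Now remove the error $-g_n$ by Lemma \ref{corr} and fix a large $n$. By \eqref{Nequiv}, \eqref{p1}, \eqref{p2} and \eqref{frozen}, the resulting flow $z'$ satisfies $\operatorname{dist}(z,z')\le C\eta$ and, a.e.\ in $(t_1,T)$,
\[
\cE'\le\cE\circ\iota+(1+\vt)r+C_1\int_{t_1}^tr^{3/5}+C\eta,\qquad
N'\le C\eta+\begin{cases}C_0\vt r&\text{on }\bigcup I_j,\\N&\text{elsewhere.}\end{cases}
\]
If $q<6/5$, this gives $\cJ'\le e+C\eta$ and $\int_{t_1}^TN'\le C\eta$. The lower bound in \eqref{p2} gives $\int_{t_1}^T(e-\cE')\le C\eta$, and so $\int_{t_1}^T|e-\cE'|\le C\eta$.

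If $q=6/5$, then $N'\le r/4+C\eta$ on $\bigcup I_j$, and $\int_{t_1}^T|r-N|\le C\eta$. This gives the bound for $\int N'$. Since $4^{-3/5}<\frac12$, it also gives
\[
C_1\int_{t_1}^tr^{3/5}+2C_1\int_{t_1}^t(N')^{3/5}\le2C_1\int_{t_1}^tN^{3/5}+C\eta^{3/5}.
\]
Finally, $(1+\vt)r+2N'\le2N\circ\iota+C\eta$. Therefore $\cJ'\le\cJ\circ\iota+C\eta^{3/5}\le e+C\eta^{3/5}$.
\end{proof}

\noindent\textbf{Step 4.} \emph{Iteration.} Let $e\in C([0,T])$. We call a flow a \emph{strict subsolution} for $e$ if $\operatorname{ess\,sup}_{(t,T)}(\cJ-e)<0$ for every $t\in(0,T)$.

\begin{prop}\label{hprinciple}
If there is a strict subsolution for $e$, then there is a weak solution with $\cE\le e$ on $[0,T]$. If $q<6/5$, it satisfies $\cE=e$ a.e.
\end{prop}

\begin{proof}
Let $z_1$ be the given subsolution and let $t_k\downarrow0$. Given a strict subsolution $z_k$, choose $c_k\in(0,2^{-k})$ with $\cJ_k\le e-c_k$ a.e.\ in $(t_k,T)$. Apply Lemma \ref{step} with $t_k$, $e-c_k$ and some $\eta_k<c_k/2$. The result $z_{k+1}$ is again a strict subsolution.

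The inequality $\cJ_k\le e$ bounds $v_k$ in $L^\infty(0,T;H)$, $\cD_k$ in $L^1$ and $N_k$ in $L^\infty$, independently of all choices. We can therefore take $\eta_k$ so small that
\begin{equation}\label{orth}
\Big|\int_Q(v_{k+1}-v_k)\cdot v_j\Big|\le2^{-k}\quad\text{for }j\le k.
\end{equation}
Since $\int_0^TN_{k+1}\le\frac12\int_0^TN_k+Ct_k+\eta_k$, we have $\cR_k\to0$ in $L^1(0,T;Y)$.

The sequence $z_k$ is Cauchy with respect to $\operatorname{dist}$. Along a subsequence it converges a.e., together with the gradients and the traces of $v_k$. So its limit $z$ is a family of states. Moreover, $v_k\wto v$ in $L^2(Q)$, and \eqref{orth} gives $\int_Q(v-v_k)\cdot v_k\to0$. Hence $v_k\to v$ strongly in $L^2(Q)$.

By Lemma \ref{pore}(a), $B(v_k)+A_k\to B(v)+A$ in $L^1(0,T;Y)$. Thus $z$ is a weak solution. Fatou's lemma gives $\cE\le e$ a.e., and weak continuity extends this to all $t$. If $q<6/5$, the dissipation densities converge in $L^1$. Then $\cE_k\to\cE$ in $L^1(0,T)$, and $\cE=e$ a.e.\ by the last assertion of Lemma \ref{step}.
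\end{proof}

\noindent\textbf{Step 5.} \emph{Conclusion.} The flow from Proposition \ref{approx}(I) satisfies $\cE\le\frac12\|v_0\|_2^2$ and $N\le C\eps$. Choose $\eps$ so that $2C\eps+2C_1T(C\eps)^{3/5}\le\omega/2$. Then this flow is a strict subsolution for $e=\frac12\|v_0\|_2^2+\omega$, and Proposition \ref{hprinciple} applies. Inequality \eqref{tolerance} and weak continuity give $v(t)\to v_0$ in $L^2$ as $t\to0+$. This proves Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec6}
Let $q<6/5$, $\delta_*q_*=0$ and $p_0\in L^\infty$. By Lemma \ref{pore}(b), all yield stresses $\tau[\cdot]$ are bounded by one constant.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to local existence.} Order the Leray--Hopf solutions on intervals $[0,t_*]$, $0\le t_*\le T$, by extension. The union of a chain satisfies the energy bounds, so it has $\pa_tv\in L^1(Y)$. It therefore extends weakly continuously to the closed interval, and \eqref{SEI} persists by lower semicontinuity. By Zorn's lemma there is a maximal solution.

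Its final pore pressure $\pf(t_*)$ is bounded. Appending a Leray--Hopf solution with the data $(v(t_*),\pf(t_*))$ preserves \eqref{SEI}. Hence it suffices to construct a Leray--Hopf solution on some interval $[0,t_1]$ with $t_1>0$.

\medskip\noindent\textbf{Step 2.} \emph{The alternative.} Let $z^n$ be the flows from Proposition \ref{approx}(I) with $\eps=1/n$. Denote their residuals by $f^n$, and put $\tau^n:=\tau[v^n]$ and $E_n:=\frac12\|v^n\|_2^2$. By \eqref{SEI}, $E_n$ is bounded in $BV(0,T)$. Along a subsequence,
\[
v^n\to v\text{ in }C([0,T];Y),\qquad\tau^n\to\tau[v]\text{ in }C([0,T];L^2),\qquad E_n\to E\text{ boundedly a.e.},
\]
and $(1+\cD^n)\,dt$ converges weakly-$*$ to a finite measure $\nu$ on $[0,T]$. The defect of kinetic energy is
\[
d(t):=E(t)-\tfrac12\|v(t)\|_2^2=\lim_n\tfrac12\|v^n(t)-v(t)\|_2^2\ge0 .
\]
Suppose that $d=0$ a.e.\ in some interval $(0,t_1)$. There $v^n\to v$ in $L^2$ and $v^n\otimes v^n\to v\otimes v$ in $L^1$. By Proposition \ref{closure}, the limit is a Leray--Hopf solution on $[0,t_1]$, and we are done.

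It remains to treat the case
\begin{equation}\label{defect}
\int_0^td>0\quad\text{for all }t>0.
\end{equation}
We shall construct a strict subsolution for the constant $e=\frac12\|v_0\|_2^2$. Proposition \ref{hprinciple} then gives a weak solution with $\cE\le e$ everywhere and $\cE=e$ a.e., which implies \eqref{SEI}.

\medskip\noindent\textbf{Step 3.} \emph{Gluing the approximations.} Let $\Lambda>1/(2T)$, and put
\[
T_0:=\frac1{2\Lambda},\qquad\theta(t):=\min\{1,\tfrac12+\Lambda t\},\qquad G(t):=\int_0^{\min\{t,T_0\}}d .
\]
\emph{All constants $C$ below are independent of $\Lambda$.} The subsolution will be a mixture of the approximations, with total weight $1-\theta$, and of a new field $u$, with weight $\theta$. Mass passes from the first component to the second with the velocity $v$. This releases the concentrated energy at the rate $\theta'd$.

Choose $T_0=s_0>s_1>\dots\to0$ with $\nu(\{s_k\})=0$ for $k\ge1$. Put $\eta_k:=2^{-k}G(s_{k+1})$. Then $\eta_k>0$ by \eqref{defect}, and
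\begin{equation}\label{etas}
\sum_{k:\,s_{k+1}<t}\eta_k\le G(t).
\end{equation}
Choose disjoint compact intervals $J_k\subset(s_{k+1},s_{k-1})$ around $s_k$ with $\nu(J_k)<\eta_k$. Let $\chi_k$ be Lipschitz and non-decreasing, equal to $0$ to the left of $J_k$ and to $1$ to its right. Put $\chi_0:=0$ and
\[
m_k:=(1-\theta)(\chi_k-\chi_{k-1}),\qquad k\ge1 .
\]
Then $m_k\ge0$, $\sum m_k=1-\theta$ on $(0,T]$, and $m_k=0$ outside $(s_{k+1},T_0)$. For $j<k$, the product $m_jm_k$ vanishes unless $k=j+1$ and $t\in J_j$.

Pass to a subsequence, now indexed by $k$, for which
\begin{gather}
\|f^k\|_Y+|m_k'|\,\|v^k-v\|_Y+\|\tau^k-\tau[v]\|_2^2\le\eta_k\quad\text{a.e.\ in }(0,T),\label{c1}\\
\int_0^T\Big(|m_k'||E_k-E|+\big|\tfrac12\|v^k-v\|_2^2-d\big|\Big)\le\eta_k,\qquad
\int_{J_k}(2+\cD^k+\cD^{k+1})\le2\eta_k.\label{c2}
\end{gather}
Set $\bar v:=\sum m_kv^k$ and $\bar A:=\sum m_kA^k$. Inequality \eqref{SEI} for $z^k$ gives, for a.e.\ $t$,
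\[
m_kE_k(t)+\int_0^tm_k\big(\cD^k-(b,v^k)\big)\le\int_0^tm_k'E_k .
\]
Sum over $k\le K$, replace $E_k$ by $E$ on the right using \eqref{c2}, and let $K\to\infty$. We have $\sum_{k\le K}m_k'=(1-\theta)\chi_K'-\theta'\chi_K$ and $E(t)\le\frac12\|v_0\|_2^2+Ct$. Therefore
\begin{equation}\label{base}
\sum m_kE_k(t)+\int_0^t\Big(\theta'E+\sum m_k\cD^k-(b,\bar v)\Big)\le\tfrac14\|v_0\|_2^2+G(t).
\end{equation}
By convexity, $\bar v$ and $\bar A$ thus have the integrability required in (II). Also $\bar v(t)\wto v_0/2$ as $t\to0$.

\medskip\noindent\textbf{Step 4.} \emph{The second component.} Apply Proposition \ref{approx}(II) with $\eps=G$ and
\begin{gather*}
g:=\theta b+\theta'v+h,\qquad h:=-\Pi\sum m_k'(v^k-v),\\
\hat\tau(\cdot,\pi):=q_*(p_s-\pi)^++\sum m_k\big(q_*(p_s-\pi)^+-\tau^k\big)^2.
\end{gather*}
We obtain $u$ and states with the velocity $\tilde v=\sum m_kv^k+\theta u$. The yield stress in $\hat A$ is
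\[
\hat\tau=\tau[\tilde v]+M,\qquad M:=\sum m_k(\tau[\tilde v]-\tau^k)^2 .
\]
The term $M$ will compensate for the loss of monotonicity caused by the pore pressure.

Taken with their true yield stress $\tau[\tilde v]$, the same states form a flow $\tilde z$. By \eqref{ueq}, its residual is
\[
\tilde\cR=\Big[B(\tilde v)-\sum m_kB(v^k)-\theta B(u)\Big]+(\tilde A-\hat A)+(\mathrm{Id}-\Pi)\sum m_k'(v^k-v)+\sum m_kf^k+f .
\]
Every term belongs to $Y_0$. The bracket is represented by the positive semidefinite tensor $\sum m_kv^k\otimes v^k+\theta u\otimes u-\tilde v\otimes\tilde v$. By \eqref{Nequiv}, \eqref{Npos}, \eqref{etas} and \eqref{c1},
\begin{equation}\label{kin}
\tfrac12\|\tilde v\|_2^2+N(\tilde\cR)\le\sum m_kE_k+\tfrac\theta2\|u\|_2^2+C\|M\|_1+CG .
\end{equation}

Put
\[
\Gamma(t):=\int_0^{\min\{t,T_0\}}\big(d+\tfrac12\|u-v\|_2^2\big)\ge G(t).
\]
By convexity, $\|\tilde v-v\|_2^2\le\sum m_k\|v^k-v\|_2^2+\|u-v\|_2^2$. Both $M$ and $h$ vanish for $t>T_0$, and $\|h\|_2\le CG\le C$. Hence Lemma \ref{pore}(b), \eqref{c1} and \eqref{c2} give
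\begin{equation}\label{Mbound}
\|M(t)\|_1+\int_0^t|(h,u)|\le C\Gamma(t).
\end{equation}
Now add \eqref{base} and the energy inequality for \eqref{uenergy}. Since $E+\frac12\|u\|_2^2-(v,u)=d+\frac12\|u-v\|_2^2$, we obtain, for a.e.\ $t$,
\begin{equation}\label{total}
\sum m_kE_k+\tfrac\theta2\|u\|_2^2+\Lambda\Gamma+\int_0^t\Big(\sum m_k\cD^k+\la\hat A-\bar A,u\ra-(b,\tilde v)\Big)\le\tfrac12\|v_0\|_2^2+C\Gamma .
\end{equation}

\medskip\noindent\textbf{Step 5.} \emph{The dissipation of the mixture.} Insert $u=(\tilde v-\bar v)/\theta$ and use $\sum m_k=1-\theta$. Expanding both sides, one verifies the identity
\begin{equation}\label{identity}
\begin{aligned}
\sum m_k\cD^k+\la\hat A-\bar A,u\ra={}&\la\hat A,\tilde v\ra+\frac1\theta\sum_km_k\la\hat A-A^k,\tilde v-v^k\ra\\
&-\frac1\theta\sum_{j<k}m_jm_k\la A^j-A^k,v^j-v^k\ra .
\end{aligned}
\end{equation}
The first term on the right equals $\tilde\cD+\int_\Om M|\bD\tilde v|$. By the inequalities of Young and Korn and the trace theorem, $|\la A^j,v^k\ra|\le C(1+\cD^j+\cD^k)$. So \eqref{c2} shows that the integral of the last sum over $(0,t)$ is at most $CG(t)$ in absolute value.

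For the middle sum we claim that
\begin{equation}\label{mono}
\frac1\theta\sum m_k\la\hat A-A^k,\tilde v-v^k\ra\ge-\int_\Om M|\bD\tilde v|-C\|M\|_1 .
\end{equation}
If $q_*=0$, the left-hand side is non-negative by monotonicity. Let therefore $\delta_*=0$. The boundary terms are non-negative. Put $a_k:=|\hat\tau-\tau^k|\le C$ and $x:=|\bD\tilde v-\bD v^k|$. The integrand in the bulk is at least
\[
c(|\bD\tilde v|+x)^{q-2}x^2-a_kx\ge-C\big(a_k^2|\bD\tilde v|^{2-q}+a_k^{q'}\big)\ge-Ca_k^2\big(1+|\bD\tilde v|^{2-q}\big).
\]
For the first inequality, treat $x\le|\bD\tilde v|$ and $x>|\bD\tilde v|$ separately. Finally, $\sum m_ka_k^2\le2M+2M^2\le CM$ and $2-q<1$. Young's inequality now gives \eqref{mono}.

Combining \eqref{kin}--\eqref{mono}, we arrive at
\[
\tilde\cE(t)+N(\tilde\cR(t))\le\tfrac12\|v_0\|_2^2-(\Lambda-C)\Gamma(t)\quad\text{for a.e.\ }t\in(0,T).
\]
The constant $C$ does not depend on $\Lambda$, so we may take $\Lambda>C$. By \eqref{defect}, the non-decreasing function $\Gamma$ is positive on $(0,T]$. Thus $\tilde z$ is a strict subsolution for $e=\frac12\|v_0\|_2^2$. This proves Theorem \ref{thm2}.\qed

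\section{Appendix}
\subsection*{Proof of Lemma \ref{pore}}
Approximate the drift strongly in $L^2(Q)$ by smooth solenoidal fields. The energy estimate then gives a weakly continuous solution in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$.

For any solution in this class, the drift term equals $v\cdot\na\pf\in L^1(Q)$. So $\pa_t\pf\in L^2(0,T;(W^{1,2})^*)+L^1(Q)$. It follows that $\pf\in C([0,T];L^1)$: apply \cite[Theorem 1.1]{Por} after a cut-off in space, and use the $L^\infty(L^2)$ bound. By Steklov averaging, $\beta(\pf)$ is an admissible test function for every bounded Lipschitz $\beta$. The drift term vanishes for such test functions, because $v\in H$. Letting $\beta$ tend to the identity, we get
\begin{equation}\label{poreenergy}
\tfrac12\|\pf(t)\|_2^2+\int_0^t\|\na\pf\|_2^2=\tfrac12\|p_0\|_2^2+\int_0^t(b-p_sv,\na\pf)\quad\text{for all }t .
\end{equation}
This gives continuity in $L^2$ and, by linearity, uniqueness.

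In (a), the Aubin--Lions lemma and uniqueness show that $\cP(v^n)\to\cP(v)$ in $L^2(Q)$ and in $C_w([0,T];L^2)$, with weakly convergent gradients. The right-hand side of \eqref{poreenergy} converges uniformly in $t$. For Lipschitz $p_s$, this follows after writing $(p_sv^n,\na\pf^n)=-(v^n\cdot\na p_s,\pf^n)$. Hence $\limsup\|\pf^n(t_n)\|_2\le\|\pf(t)\|_2$ whenever $t_n\to t$. This proves the uniform strong convergence.

In (b), the function $\pi=\pf-p_s$ solves $\pa_t\pi+v\cdot\na\pi-\Delta\pi=-\diver(b-\na p_s)-\pa_tp_s$ with the natural boundary condition. The drift disappears when we test with truncations of $(\pm\pi-k)^+$. So $\pi$ satisfies the same level-set inequalities as a solution of the heat equation with bounded data. De Giorgi's iteration \cite[Chapter III, \S\S7--8]{LSU} gives the bound, independently of $v$. Finally, $\cP(v')-\cP(v)$ solves \eqref{poreweak} with the drift $v'$, with zero initial value, and with $(\cP(v)-p_s)(v'-v)$ in place of $b-p_sv$. Its energy identity gives the last estimate.\qed

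\subsection*{Proof of Proposition \ref{approx}}
\noindent\textbf{Step 1.} \emph{Delayed problems.} Let $P_n$ be the orthogonal projections onto increasing finite-dimensional subspaces of $\Cc(\Om)$ whose union is dense in $H$. Put $\Psi(y):=(1+\|y-\Pi y\|_3^3)^{1/3}$. This functional is convex and $C^1$ on $L^3$, and
\[
\Pi\Psi'(y)=0,\qquad\|\Psi'(y)\|_{3/2}\le C,\qquad\la\Psi'(y),y\ra\ge(\|y-\Pi y\|_3-1)^+ .
\]
We look for $y=\theta u^n$, with $u^n(t)=v_0$ for $t\le0$, such that
\begin{equation}\label{delayed}
\la\pa_ty,\vp\ra-\int_\Om y\otimes a^n:\na\vp+\frac1n(\na y,\na\vp)+\la A_n-\bar A+\eps\Psi'(y),\vp\ra=(g,\vp)
\end{equation}
for all $\vp\in H\cap W^{1,\max\{2,q\}}$. Here $a^n(t):=P_nu^n(t-\frac1n)$. The functional $A_n$ is formed from $\tilde v^n=\bar v+y$ with
\[
\xi^n:=\frac{\bD\tilde v^n}{|\bD\tilde v^n|+\frac1n},\qquad
\zeta^n:=\frac{\tilde v^n}{|\tilde v^n|+\frac1n},\qquad
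\tau^n(t):=\hat\tau\big(t,\cdot,\cP(\tilde v^n)((t-\tfrac1n)^+)\big).
\]
The regularization of $\xi$ and $\zeta$ is the one used in \cite{ABLMS}. On each successive time interval of length $1/n$, the functions $a^n$ and $\tau^n$ are already known. The operator in \eqref{delayed} is then monotone, hemicontinuous, bounded, and coercive up to the $L^2$-norm. The standard theorem on monotone evolution equations \cite[Chapter 2, \S1]{Lions} gives the solution step by step.

\medskip\noindent\textbf{Step 2.} \emph{Uniform estimates.} Test \eqref{delayed} with $u^n=(\tilde v^n-\bar v)/\theta$. The convective term vanishes, and the viscous and damping terms are non-negative. So the function \eqref{uenergy}, formed with $u^n$ and $A_n$, is non-increasing. In case (II), $\tau^n$ is bounded by Lemma \ref{pore}(b), and the terms containing $\bar v$ and $\bar A$ are absorbed by Young's inequality and the trace theorem.

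By Gronwall's and Korn's inequalities, $u^n$ is bounded in $L^\infty(0,T;H)\cap L^q(0,T;W^{1,q})$, and
\[
\int_0^T\Big(\la A_n,\tilde v^n\ra+\frac1n\|\na u^n\|_2^2+\eps\|u^n\|_3\Big)\le C .
\]
Hence there is $\sigma>2$ such that $u^n$ is bounded in $L^\sigma((t,T)\times\Om)$ for each $t>0$. If $q>6/5$, take $\sigma=5q/3$. Otherwise take $\sigma=7/3$ and use $\|u\|_{7/3}^{7/3}\le\|u\|_3\|u\|_2^{4/3}$.

\medskip\noindent\textbf{Step 3.} \emph{Limit.} By \eqref{delayed}, the functions $(u^n,\vp)$ are equicontinuous for each $\vp\in\Cc(\Om)$. So a subsequence converges to some $u$ in $C_w([0,T];H)$, and therefore in $C([0,T];Y)$. Ehrling's inequality $\|y\|_1\le\eta(\|y\|_{1,q}+\|y\|_2)+C_\eta\|y\|_Y$ gives convergence in $L^1(Q)$. Step 2 upgrades it to convergence in $L^2(Q)$.

Consequently $a^n\to u$ in $L^2(Q)$. Thus $u^n\otimes a^n\to u\otimes u$ in $L^1(Q)$ and, away from $t=0$, in some $L^{\sigma_1}$ with $\sigma_1>1$. Lemma \ref{pore}(a) gives $\tau^n\to\hat\tau(\cdot,\cP(\tilde v))$ in $L^2(Q)$. For $q>6/5$ we use here that $p_su^n\to p_su$ in $L^2(Q)$, by \eqref{data} and Vitali's theorem.

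Let $f$ be a weak-$*$ limit of $-\eps\Psi'(\theta u^n)$ in $L^\infty(0,T;L^{3/2})$. Passing to the limit in \eqref{delayed} for $\vp\in\cT$ gives \eqref{ueq}, with $\hat A$ formed from the weak limits of $\bS^n$ and $s^n$. The difference $\tilde v^n-\tilde v=\theta(u^n-u)$ satisfies \eqref{lin} with
\[
\bG^n=\theta\big(u\otimes u-u^n\otimes a^n+\tfrac1n\na u^n\big),\qquad f^n=-\eps\Psi'(\theta u^n)-f .
\]
Proposition \ref{closure} therefore identifies the limit stresses.

In $\la A_n-\bar A,\tilde v^n-\bar v\ra$, the term $\la A_n,\tilde v^n\ra$ is lower semicontinuous by the same proposition. The other terms converge weakly in $L^1(0,T)$. Since $u^n(t')\to u(t')$ in $L^2$ for $t'=0$ and, along a subsequence, for a.e.\ $t'$, the function \eqref{uenergy} has the property \eqref{SEI}.\qed

\end{document}
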